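\documentclass[a4paper, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, textheight=24cm, textwidth=17cm, top=3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\str}{str}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{theorem}{Theorem}

\title{Spectral curves and a categorification of the Turaev--Viro invariants of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate to every integral spectral curve over a compact Riemann surface of genus at least two a finite-dimensional homology of closed oriented 3-manifolds. For every $N\geq 2$ and every root of unity of order $r>N$ prime to $N$, a suitable curve with a cyclic symmetry yields a homology whose graded Euler characteristic, on integral homology spheres, is the $SU(N)$ Turaev--Viro invariant. The construction uses coherent sheaves on spaces of Hecke modifications. Invariance under Kirby moves follows from the identification of a full twist with the determinant of cohomology.
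\end{abstract}

\maketitle

\section{Introduction}

\noindent The Reshetikhin--Turaev and Turaev--Viro invariants of 3-manifolds \cite{RT,TV} are built from quantum groups at roots of unity. In 1994, Crane and Frenkel \cite{CF} proposed that they should be the shadows of 4-dimensional theories, which would assign to a 3-manifold a graded vector space having the quantum invariant as its Euler characteristic.

One way to move up a dimension is to categorify the input of the state sum. Douglas and Reutter \cite{DR} do this with fusion 2-categories, and Cellot \cite{Ce} extends their construction to graded-fusion 2-categories and to 4-manifolds mapping to a homotopy 3-type. Such theories are semisimple, and semisimple oriented theories do not detect exotic smooth structures \cite{Re}. The other way is to categorify the invariants themselves. Here the results concern links at prime roots of unity \cite{Kh,QRSW} and 4-dimensional 2-handlebodies \cite{HRW}, while for closed 3-manifolds there are proposals from physics \cite{GPPV}. We know of no earlier construction in the literature that solves the problem for closed 3-manifolds.

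The language of homotopy quantum field theory (HQFT) used in \cite{Ce} describes what is wanted. A 4-dimensional HQFT with target the classifying space of a finite group $\Gamma$ assigns a representation of $\Gamma$ to a 3-manifold $Y$. Its value on $Y\times S^1$, with holonomy $\gamma$ along the circle, is the trace of $\gamma$. The aim of this paper is to construct representations for which this trace is a Turaev--Viro invariant.

Our input is a \emph{spectral datum}. Up to auxiliary choices, this is an integral curve $C$ in the cotangent bundle of a compact Riemann surface $X$, together with a finite group $\Gamma$ of symmetries. From this datum and a surgery presentation of $Y$ we define a finite-dimensional $\Z/2$-graded complex representation $\HS(Y)$ of $\Gamma$.

\begin{theorem}
The isomorphism class of $\HS(Y)$ is an invariant of closed connected oriented 3-manifolds, and it is multiplicative under connected sum.
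\end{theorem}

This is Theorem \ref{invariance} of Section \ref{Sdef}. Let $\tau_q$ denote the $SU(N)$ Reshetikhin--Turaev invariant at $q$, normalized by $\tau_q(S^3)=1$. The normalized Turaev--Viro invariant is $\lvert\tau_q\rvert^2$, see \cite{TVi}. Our main result is the following:

\begin{theorem}
Let $N\geq 2$ and let $q$ be a root of unity of order $r>N$ prime to $N$. There is a spectral datum with cyclic group $\Gamma=\langle\gamma\rangle$ such that, for every integral homology sphere $Y$,
$$\str\big(\gamma\mid \HS(Y)\big)=\lvert\tau_q(Y)\rvert^2 .$$
\end{theorem}

Here $\str$ denotes the supertrace. The result follows from Theorem \ref{euler} of Section \ref{Sdef}, which gives one factor $\tau$ for each fixed point of $\gamma$ on $X$. We do not obtain a single factor $\tau_q$, and we do not construct maps for 4-dimensional cobordisms; see Section \ref{limits}.

The idea is as follows. The regions of a link diagram carry vector bundles on $X$, and crossing a strand modifies the bundle at one point. A loop placed at $p\in X$ around several strands acts as the fiber $M_p$ of the modified bundle $M$. Integrating over $p$ gives the cohomology of $M$. The spectral curve forces this cohomology, suitably twisted, to be a vector bundle of a fixed rank $d$. Thus $d$ antisymmetrized loops act as its determinant, which is an inverse full twist. This is the Fenn--Rourke move.

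Several ingredients come from earlier work. Our kernels for tangles are a version, relative to the stack of bundles, of those of Cautis and Kamnitzer \cite{CK2,CK4}, and the braid relation is due to Bezrukavnikov and Riche \cite{BR}. The link between full twists and determinant line bundles is central to \cite{GNR,OR}. Sliding a crossing around a cable comes from \cite{GLW}, the use of singular supports from \cite{AG}, and the replacement of surgeries by twisting elements from \cite{Ha}. The singularities $y^N=t^{r-N}$ are suggested by the physical relation between Argyres--Douglas theories and modular categories \cite{DGNPY}.

Section \ref{Stangles} attaches kernels to tangles. Section \ref{Slinks} extracts a link homology from a spectral curve. Section \ref{Sdef} defines $\HS(Y)$, states the two theorems and gives examples. Sections \ref{Sproof1} and \ref{Sproof2} contain the proofs of Theorems \ref{invariance} and \ref{euler}.

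We work over $\C$. Throughout, $N\geq2$, $X$ is a smooth connected projective curve of genus $g\geq 2$, and $\kappa$ is a square root of its canonical bundle $K$. Functors and fiber products are derived, and tensor products of line bundles are written multiplicatively. If a finite group acts on $(X,\kappa)$, all constructions are equivariant.

\section{Hecke modifications and tangles}\label{Stangles}

\noindent In this section we attach a Fourier--Mukai kernel to every labeled oriented tangle diagram. The spectral curve plays no role yet.

\subsection{Chains of bundles}
Let $\cB$ be the stack of rank $N$ vector bundles on $X$. Let $\cH$ be the stack of triples $(x,M\subset M')$ with $M'/M$ of length one at $x$. It carries the line bundle $L=M'/M$. Over $(x,M')$ it is the space of rank one quotients of $M'_x$, and over $(x,M)$ it is the space of lines in $M_x K^{-1}$. Hence
\begin{equation}\label{tangent}
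\Omega_{\cH/(x,M)}=T_{\cH/(x,M')}\otimes K,\qquad \omega_{\cH/(x,M')}=L^{-N}\det M'_x .
\end{equation}
We set
$$\mu=L^{-N}\det M'_x\,\kappa^{1-N},\qquad \theta=\kappa^{N-1}[N-1].$$

Let $S$ be a product of copies of $X$ and of points of $X$. A \emph{label} is one of the coordinates $S\to X$. For labels $x_i,x_j$, we write $\cO(\Delta_{ij})$ for the pullback of the line bundle of the diagonal. It equals $K^{-1}$ if the labels coincide.

A \emph{slice} $a$ is a sequence of $m$ strands with labels $x_j$ and signs $\varepsilon_j$, where $+$ means oriented upward. Let $P_a$ be the stack over $S$ of chains $M_0,\dots,M_m$ in which $M_j$ is a length one modification of $M_{j-1}$ at $x_j$. We require $M_j\subset M_{j-1}$ if $\varepsilon_j=+$ and $M_j\supset M_{j-1}$ otherwise. The $j$-th modification defines a line bundle $L_j$. The stack $P_a$ is a tower of projective bundles over $(M_0,S)$, and also over $(M_m,S)$.

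\subsection{Kernels}
A \emph{kernel} from $a$ to $a'$ is a quasi-coherent complex on $P_a\times_{\cB\times\cB\times S}P_{a'}$, where the maps to $\cB\times\cB$ record the two ends of a chain. Kernels compose vertically by convolution and horizontally by concatenation of chains. Both operations commute with base change, see \cite{BFN}. A correspondence over $\cB\times\cB\times S$ equipped with a line bundle defines a kernel. So does a perfect complex on $P_a$, placed on the diagonal; we call it an \emph{insertion}. In particular, a perfect complex on $\cB$ can be inserted in any region of a diagram.

\subsection{Cups, caps and crossings}
The stack $\cH$ embeds diagonally in $P_{+-}$ and in $P_{-+}$, and maps to $P_\emptyset=\cB\times S$ by the outer bundle. These correspondences define cups and caps. We equip the cup of type $+-$ and the cap of type $-+$ with $\cO$, the cap of type $+-$ with $\mu$, and the cup of type $-+$ with $\mu^{-1}$.

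Let $Z$ be the stack over $X^2$ of squares $M'\supset M_1,M_2\supset M$, with $M'/M_1$ and $M_2/M$ at $x$, and with $M'/M_2$ and $M_1/M$ at $y$. Let $Z_0$ be the divisor $M_1=M_2$. Each of the two labels occurs on an upper side of the square, touching $M'$, and on a lower side. The natural map $L_{\rm low}\to L_{\rm up}$ vanishes along $Z_0$, so that
\begin{equation}\label{ratio}
L_{\rm up}L_{\rm low}^{-1}=\cO(Z_0),\qquad \mu_{\rm low}\,\mu_{\rm up}^{-1}=\cO(NZ_0-\Delta).
\end{equation}
We assign to the positive and negative crossings of two upward strands the correspondence $Z$ with the line bundles
$$R_+=\cO(\Delta-Z_0),\qquad R_-=\cO .$$
Other crossings are defined by rotation, using cups and caps. Each of them is again a line bundle on $Z$, whose four bundles are the four regions at the crossing.

The map $Z\to\{M_1\supset M\subset M_2\}$ chooses a line in $M_{1,x}K^{-1}$ containing the image of $M_2/M$. It is therefore the blow-up of the smooth locus $\{x=y,\ M_1=M_2\}$, of codimension $N$, with exceptional divisor $Z_0$. The same holds dually for $Z\to\{M_1\subset M'\supset M_2\}$. Thus a sideways crossing is a family of standard flops of $\mathbb P^{N-1}$. An upward crossing is a family of Atiyah flops, with exceptional divisor $\Delta-Z_0$.

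\subsection{Isotopy invariance}
We use two known results.
\begin{itemize}
\item For a family of standard flops of $\mathbb P^n$ with exceptional divisor $Z_e\subset Z$, the kernel $\cO_Z$ is invertible, with inverse the transpose of $\cO_Z(nZ_e)$ \cite{BO,BFR}. The adjunction maps are maps of kernels, so this can be checked on charts.
\item On the Grothendieck resolution of $\mathfrak{gl}_3$, let $Z_w$ be the closure of the graph of $w\in S_3$ over the regular locus. The convolution of the kernels $\cO_{Z_s}$ along either reduced word for the longest element $w_0$ is $\cO_{Z_{w_0}}$ \cite[Section 2]{BR}.
\end{itemize}

\begin{lem}\label{isotopy}
The kernel of a labeled oriented tangle diagram is, up to isomorphism, an invariant of framed isotopy. A positive or negative curl multiplies it by $\theta$ or $\theta^{-1}$, respectively.
\end{lem}

\begin{proof}
We check Turaev's relations for oriented tangles \cite[Theorem XII.2.2]{Ka}. The zigzag relations hold because the intersections involved are transverse and the factors $\mu^{\pm1}$ cancel. The two half-turn rotations of a crossing agree, since the ratio \eqref{ratio} is the same for both strands. The kernels $R_+$ and $R_-$ are mutually inverse by the flop theorem.

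For the braid relation, note that sending $M_0\supset M_3$ to the quotient is a smooth map to the stack of length three sheaves, which is \'etale locally $\mathfrak{gl}_3/GL_3$. By the second result and base change, both sides are the structure sheaf of the same reduced closed substack.

For the second Reidemeister moves with opposite orientations, one rotation of $(R_-,R_+)$ gives $(\cO,\cO(\Delta-Z_0))$. The other involves $\mu_{\rm low}\mu_{\rm up}^{-1}$ and gives $(\cO(NZ_0-\Delta),\cO((N-1)Z_0))$. By the flop theorem, $\cO$ is inverse to $\cO((N-1)Z_0)$. By \eqref{ratio}, $\cO(Z_0)$ is a product of line bundles pulled back from the two sides of the flop. Hence $\cO(\Delta-Z_0)$ is inverse to $\cO(NZ_0-\Delta)$.

Finally, consider a right-hand curl. Its cap restricts $Z$ to the center of the blow-up $Z\to\{M_1\supset M\subset M_2\}$. On $Z_0$, write $L_1=M'/M_1$, $L_2=M_1/M$ and $\mathcal U=(M_{1,x}K^{-1}/L_1)^\vee$. The excess intersection formula gives the Tor sheaves $\Lambda^p\mathcal U\otimes L_2^p$ for $0\leq p\leq N-1$. We must tensor them with $R_\pm$ and with $\mu=L_2^{-N}\det M_{1,x}\,\kappa^{1-N}$, and push forward along the $\mathbb P^{N-1}$ parametrizing $M$. For $R_-$, only $p=0$ contributes, and it gives $\kappa^{1-N}[1-N]$. For $R_+|_{Z_0}=K^{-1}L_2L_1^{-1}$, only $p=N-1$ contributes. Since $\det\mathcal U=K^NL_1(\det M_{1,x})^{-1}$, it gives $\kappa^{N-1}[N-1]$. In both cases the kernel has a single cohomology sheaf, a line bundle on the diagonal.
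\end{proof}

\begin{lem}\label{circle}
Consider a circle with label $x$ in a region $M$, formed by the cup and cap of type $+-$, with the insertion $L^k$. Its kernel has a finite filtration whose pieces are the insertions
$$\theta\,K^{-j}\otimes \RG\big(\mathbb P(M_x),\Omega^j(k)\big)[-j],\qquad 0\leq j\leq N-1 .$$
For $k=1$, it is the insertion $\theta\otimes M_x$.
\end{lem}

\begin{proof}
By \eqref{tangent}, the self-intersection of $\cH$ in $P_{+-}$ has Tor sheaves $\Lambda^pT_{\mathbb P(M_x)}\otimes K^p$. Tensor with $\mu L^k$ and put $j=N-1-p$. For $k=1$, the terms with $j>0$ vanish by Bott's formula.
\end{proof}

\subsection{Full twists}
Set $\lambda_j=L_j$ on an upward strand and $\lambda_j=L_j^{-1}K^{-N}$ on a downward strand. Let $\sigma_j$ be the right-handed braid generator, whatever the orientations, and let $T_n$ be the full twist braid on $n$ strands. Define
$$\ell_j=\sigma_{j-1}\cdots\sigma_1\,\lambda_1\,\sigma_1^{-1}\cdots\sigma_{j-1}^{-1},\qquad \Pi_n=\ell_1\cdots\ell_n .$$
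Thus $\ell_j$ pulls the $j$-th strand to the far left and inserts $\lambda$ there.

\begin{lem}\label{Pi}
We have $\Pi_n\cong\lambda_1\cdots\lambda_n\,T_n^{-1}\otimes\cO\big(\sum_{i<j}\varepsilon_i\varepsilon_j\Delta_{ij}\big)$.
\end{lem}

\begin{proof}
Put $e=\varepsilon_j\varepsilon_{j+1}$. As line bundles on $Z$, the kernels $\sigma_j$ and $\sigma_j^{-1}$ have ratio $\cO(\Delta-Z_0)^e$. By \eqref{ratio}, the bundle $\lambda$ of either strand on the right of the crossing, divided by its bundle $\lambda$ on the left, is $\cO(-Z_0)^e$. Hence $\lambda_{j+1}\cong\sigma_j\lambda_j\sigma_j\otimes\cO(-e\Delta)$, and $\lambda_j\lambda_{j+1}$ commutes with $\sigma_j$. Iterating gives $\ell_n\cong\lambda_n(T_nT_{n-1}^{-1})^{-1}\otimes\cO(\sum_{i<n}\varepsilon_i\varepsilon_n\Delta_{in})$. Since $\lambda_n$ commutes with $T_{n-1}$, the claim follows by induction.
\end{proof}

\subsection{Rigidity}
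Let $t$ be a diagram without closed components, in which each arc has its own label ranging over $X$. Let $S^\circ\subset S$ be the locus where the labels are distinct. Over $S^\circ$, a crossing of two different arcs just exchanges modifications at distinct points. The kernel of $t$ over $S^\circ$ is therefore canonically the product, in any order, of the kernels of its individual arcs. If two diagrams have the same individual arcs, this identifies their kernels over $S^\circ$. We call an isomorphism \emph{tautological} if it extends this identification.

\begin{lem}\label{rigid}
Suppose that, after an isotopy and after bending its ends, $t$ is a product of crossings and line bundle insertions.
\begin{enumerate}
\item Every endomorphism of the kernel of $t$ is a scalar on each connected component of $\cB$.
\item Any isomorphism $t\cong t'$ obtained from Lemmas \ref{isotopy} and \ref{Pi} is, over $S^\circ$, a product of isomorphisms between the individual arcs. If these arcs are the same in $t$ and $t'$, there is a unique tautological isomorphism $t\cong t'$.
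\end{enumerate}
\end{lem}

\begin{proof}
Bending is an equivalence of categories of kernels. The endomorphisms of an invertible kernel are the functions on $P_a$, and these are locally constant. This proves (1). The isomorphisms constructed above for two or three strands are tautological. By (1) and density, they remain so when two of three labels collide away from the third. The remaining isomorphisms involve a single arc. This gives the first claim of (2), and the second follows by rescaling, using (1) for single arcs.
\end{proof}

\section{The link homology of a spectral curve}\label{Slinks}

\noindent We now turn the kernel of a closed diagram into a finite-dimensional vector space by localizing at a Higgs field. We then define operators on the homology of a cable.

\subsection{Spectral data}
A \emph{spectral datum} consists of:
\begin{itemize}
\item the pair $(X,\kappa)$ and an integral curve $C\subset T^*X$, finite of degree $N$ over $X$;
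\item a finite group $\Gamma$ acting on $(X,\kappa)$ and preserving $C$;
\item a line bundle $\eta=\cO(D_0)$, where $D_0$ is a sum of distinct generic $\Gamma$-orbits. We require that their number be a multiple of $\lvert\Gamma\rvert$, and that $d:=N\deg\eta$ be at least the arithmetic genus $g_C$ of $C$.
\end{itemize}
The direct image of $\cO_C$ is $E=\cO\oplus K^{-1}\oplus\dots\oplus K^{1-N}$. It carries the Higgs field $\varphi\in H^0(\mathrm{End}(E)\otimes K)=T^*_E\cB$. The $\varphi$-stable lattices in the generic fiber of $E$ are the fractional ideals of $C$.

We have $\chi(E\kappa^N)=0$. The character $\Xi=\det\RG(X,E\kappa^N\eta^k)$ of $\Gamma$ does not depend on $k$. Indeed, passing from $k$ to $k+1$ adds a multiple of $\lvert\Gamma\rvert$ copies of one representation.

\subsection{The homology of a diagram}
Let $\cB_E\subset\cB$ be the locally closed substack of bundles isomorphic to $E$. Choose a smooth affine $\Gamma$-variety $B$ and a smooth equivariant map $B\to\cB$ such that the preimage of $\cB_E$ is a reduced fixed point $b$. Such a chart is obtained as an invariant slice to the orbit of $E$ in a moduli space of bundles with level structure. Choose an invariant function $f$ on $B$ with $f(b)=0$ and $df(b)=\varphi$.

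For a slice $a$, let $W_a=\cB_E\times_\cB P_a\times_\cB B$. This is a smooth variety, and $W_\emptyset=\{b\}\times S$. Let $W_a^0$ be the derived zero locus of $f$ in $W_a$. By base change, every diagram defines a functor between the derived categories of the $W^0_a$. It is composed of pullbacks and proper pushforwards of finite Tor-dimension, and of insertions. So it preserves bounded coherent complexes and perfect complexes, and acts on their quotient, the \emph{singularity category}.

The singularity category of the derived zero locus of $f$ on the point $b$ is the category of finite-dimensional $\Z/2$-graded vector spaces. For a closed diagram $D$, start with $\C$ in this category, pull back to $S$, apply $D$, and push forward along $S$. The result is a finite-dimensional $\Z/2$-graded representation of $\Gamma$, which we denote by $F(D)$. We write $F(D;\cV)$ when a complex $\cV$ is inserted. Stacking closed diagrams composes additive functors that commute with shifts, so that
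\begin{equation}\label{kunneth}
F(D\sqcup D')\cong F(D)\otimes F(D').
\end{equation}
A line bundle pulled back from $\cB_E$ commutes with all kernels and is constant on $W_\emptyset$. We therefore ignore characters of $\mathrm{Aut}(E)$.

\subsection{Supports}\label{Ssupport}
Fix a slice $a$ of $D$. Let $\mathcal F$ be the image of $\C$ under the part of $D$ below the slice. Let $\mathcal G$ be its image under the left adjoint of the part above. This adjoint is the functor of the reflected diagram, up to insertions of line bundles and shifts. Then $F(D;\cV)$ is the space of morphisms from $\mathcal G$ to $\cV\otimes\mathcal F$ in the singularity category. That is,
$$F(D;\cV)=H^*(W_a^0,\mathcal C\otimes\cV),$$
where $\mathcal C$ is obtained from $R\mathcal Hom(\mathcal G,\mathcal F)$ by inverting the Eisenbud operator of degree two. The complex $\mathcal C$ is 2-periodic with coherent cohomology, and it vanishes wherever $\mathcal F$ or $\mathcal G$ is perfect, see \cite{AG}.

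A point of $W_a$ is a \emph{spectral chain} if it is a chain of fractional ideals of $C$ beginning and ending with $\cO_C$, in which all strands of a given component of $D$ are modifications at the same point of $C$.

\begin{lem}\label{support}
The complex $\mathcal C$ is supported on spectral chains. In particular, $F(D;\cV)=0$ if $\cV$ is acyclic at every spectral chain.
\end{lem}

\begin{proof}
Cups, caps and crossings change neither end of a chain, nor the identification of their generic fibers. Hence $\mathcal F$ and $\mathcal G$ are supported over $b$, on chains of lattices that begin and end with $E$.

Give independent labels to the arcs of the lower part of $D$. Then $\mathcal F$ is pulled back from the zero locus of $f$ in a larger smooth variety. So it is perfect wherever $df\neq0$ on that variety.

We compute $df$ with the residue pairing. Consider one modification $M=\langle te_1,e_2,\dots,e_N\rangle\subset M'=\langle e_1,\dots,e_N\rangle$ at $t=0$, and a Higgs field $\psi$ on $M$, written in the basis $(e_i)$. With $M'$ and $x$ fixed, the variations of $M$ are generated by the matrix units $E_{1i}$ for $i>1$. They pair with $\psi$ to give $\mathrm{Res}\,\psi_{i1}$. These residues vanish exactly when $\psi$ preserves $M'$. In that case the two pullbacks of $\psi$ to $\cH$ agree on the directions fixing $x$. Moving $x$ is generated by $E_{11}/t$, so the pullbacks differ by $\pm y\,dx$, where $y$ is the eigenvalue of $\psi$ on $L$. The opposite orientation is dual.

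Now go along the chain from right to left. If $df=0$, then $\varphi$ preserves every lattice, and $df=\pm\sum_j\varepsilon_jy_j\,dx_j$. The two ends of an arc have opposite signs, so they have the same eigenvalue $y$. Hence they lie at the same point of $C$. The same argument applies to $\mathcal G$ and to the arcs of the upper part. These two families of arcs connect all the strands of a component.
\end{proof}

\subsection{Cables}
We give each component $i$ of a link diagram its own label $x_i$. From now on, the kernel of a link diagram is \emph{normalized}: we tensor it with
\begin{equation}\label{normal}
\bigotimes_i\theta_{x_i}^{-1-w_i}\otimes\cO\Big(-\sum_{i<j}\mathrm{lk}_{ij}\Delta_{ij}\Big),
\end{equation}
where $w_i$ is the self-writhe and $\mathrm{lk}_{ij}$ the linking number. By Lemma \ref{isotopy}, the result is an invariant of unframed links.

A \emph{cable} is a family of $d$ parallel components, with labels ranging over $X$. We allow a cable to pass, as a whole, through boxes containing a power of $T_n$, of $\Pi_n$ or of $\lambda_1\cdots\lambda_n$.

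At a point of a cable, create a crossing between the $i$-th and $(i+1)$-st strands, together with its inverse. Slide the crossing once around the cable, and cancel it against the inverse. We realize each step by the tautological isomorphism of Lemma \ref{rigid}, formed with independent labels and then specialized. This identifies the kernel with its pullback under the exchange of two labels. We let the exchange act on \eqref{normal} by permuting the factors $\theta$ with the Koszul sign rule, and by the identity of $\cO$ over $S^\circ$. We obtain an operator $s_i$ on $F(D)$. It is also defined after tensoring each strand of the cable with the same equivariant line bundle on $X$. It is natural with respect to complexes inserted in a region.

\begin{lem}\label{slide}
The operators $s_i$ do not depend on the starting point. They commute with the isomorphisms given by framed Reidemeister moves of whole cables, and with that of Lemma \ref{Pi}.
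\end{lem}

\begin{proof}
Each assertion compares two isomorphisms between the same local diagrams: performing a move and then sliding the crossing, or the reverse. By Lemma \ref{rigid}, they differ by a scalar, which can be computed over $S^\circ$. There the move is, up to a scalar, a product of identical single-arc isomorphisms over the strands of each cable. Such a product is invariant under the exchange of two strands. So the two isomorphisms agree.
\end{proof}

The same proof applies to any local isotopy, such as straightening curls, that treats the strands of each cable alike. We will not need any relations among the $s_i$.

\subsection{Full twists as line bundles}

\begin{lem}\label{twist}
Inserting $\Pi_n$ on the $n$ leftmost strands of a slice does not change $F(D)$ or the operators $s_i$. Consequently, a full twist $T_n^{\pm1}$ on these strands may be replaced by the insertion
$$\Big(\lambda_1\cdots\lambda_n\otimes\cO\big(\textstyle\sum_{i<j}\varepsilon_i\varepsilon_j\Delta_{ij}\big)\Big)^{\pm1}.$$
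\end{lem}

\begin{proof}
On the leftmost strand, where $M_0=E$, the bundle $\lambda_1$ has a canonical section $e$. For an upward strand it is $\cO\subset E\to L$. For a downward strand it is given by $L\subset E_xK^{-1}\to K^{-N}$.

This section does not vanish at any spectral chain. In the first case, $1$ generates $\cO_C$. In the second, the top coefficient is a Frobenius form on the algebra $E_x$, so it is nonzero on every nonzero ideal. By Lemma \ref{support}, the maps $\mathrm{id}\to\ell_j$ induced by $e$ become isomorphisms on $F$. Hence so does their product $\mathrm{id}\to\Pi_n$.

It remains to show that this product commutes with sliding a crossing $\sigma_j$. For $k\neq j,j+1$, the crossing slides past $\ell_k$ without meeting the insertion, so it commutes with $\mathrm{id}\to\ell_k$. Next, let $\beta$ be the braid moving the strands $j,j+1$ to the far left. It conjugates $\Pi_2$ to $\ell_j\ell_{j+1}$ and $\sigma_1$ to $\sigma_j$. By Lemma \ref{rigid}, we are reduced to $n=2$. We must then compare two maps from $\sigma_1$ to $\Pi_2\sigma_1=\lambda_1\sigma_1\lambda_1$. Both are maps of line bundles on the smooth stack $\cB_E\times_\cB Z$, and both equal $e\otimes e$ over $S^\circ$. So they agree. The last assertion follows from Lemma \ref{Pi}.
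\end{proof}

\section{The homology of 3-manifolds}\label{Sdef}

\noindent In this section we fix a spectral datum, define the homology of a surgery presentation, and state the main results.

\subsection{The definition}\label{Sdefinition}
Let $\LL$ be an oriented framed link, with linking matrix $(\ell_{\alpha\beta})$ and framings $f_\alpha=\ell_{\alpha\alpha}$. Give each component a \emph{color} $c_\alpha=\pm1$. Replace the component $\alpha$ by its cable of $d$ strands with respect to the framing $f_\alpha-c_\alpha$. Tensor each strand of this cable with the line bundle
$$\cN_\alpha=\kappa^{N(f_\alpha+1-c_\alpha)}\,\eta^{\sum_\beta\ell_{\alpha\beta}}$$
on $X$. The homology of the resulting diagram is a module over $\Gamma$ and over the operators $s_i$. We define $F(\LL)$ to be the sum of its composition factors on which the operators of each cable $\alpha$ act as $c_\alpha(-1)^{f_\alpha}$.

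By Lemmas \ref{isotopy} and \ref{slide}, $F(\LL)$ is an isotopy invariant. By \eqref{kunneth}, it is multiplicative under split union. Let $U_f^c$ be the unknot with framing $f$ and color $c$. We show in Section \ref{Sproof1} that the four spaces $F(U_{\pm1}^{\pm})$ are one-dimensional.

Let $Y$ be obtained by surgery on $\LL$, and color every component by $+$. Let $b_+$ and $b_-$ be the numbers of positive and negative eigenvalues of the linking matrix. We set
$$\HS(Y)=F(\LL)\otimes F(U_1^+)^{-b_+}\otimes F(U_{-1}^+)^{-b_-}.$$

\begin{thm}\label{invariance}
Up to isomorphism, the finite-dimensional $\Z/2$-graded representation $\HS(Y)$ depends only on the closed connected oriented 3-manifold $Y$. Moreover, $\HS(S^3)=\C$ and $\HS(Y\# Y')\cong\HS(Y)\otimes\HS(Y')$.
\end{thm}

\subsection{The Euler characteristic}
Let $r>N$ be prime to $N$. We say that a spectral datum is \emph{of order $r$} if the following conditions hold:
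\begin{itemize}
\item $\Gamma$ is generated by an element $\gamma$ that acts on $X$ with order $r$, and every orbit in $X$ is either a fixed point or has $r$ elements;
\item over each fixed point, $C$ has local equation $y^N=t^{r-N}u(t)$ with $u(0)\neq0$, where $t$ is a local coordinate on $X$ and $y\,dt$ is the tautological form;
\item $C$ is smooth elsewhere.
\end{itemize}
For a fixed point $x$, let $q_x$ be the eigenvalue of $\gamma$ on $K_x$. It is a primitive $r$-th root of unity.

\begin{thm}\label{euler}
For a spectral datum of order $r$ and an integral homology sphere $Y$,
$$\str\big(\gamma\mid\HS(Y)\big)=\prod_{x\in X^\gamma}\tau_{q_x}(Y).$$
\end{thm}

\subsection{Example: the Turaev--Viro invariant}
Let $\zeta$ be a primitive $r$-th root of unity, and let $a_1,\dots,a_k$ be units modulo $r$ with $\sum a_i^{-1}=0$. There is a connected cyclic cover $X\to X'$ of degree $r$ of a curve of genus two, totally ramified at $k$ points, with $q_{x_i}=\zeta^{a_i}$. The generator of the covering group fixes some $\kappa$ \cite{At}. Let $\gamma$ be a lift of it to $\kappa$.

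The invariant sections of $K^N$ are the sections of $K_{X'}^N\big((N-1)\sum x_i'\big)$, where the $x_i'$ are the branch points. This linear system has no base points. A generic section $h$ therefore vanishes to order exactly $r-N$ at each $x_i$, and simply elsewhere. The curve $y^N=h$ is integral and gives a spectral datum of order $r$.

Taking $k=2$ and $(a_1,a_2)=(1,-1)$, we obtain
$$\str\big(\gamma\mid\HS(Y)\big)=\tau_\zeta(Y)\,\tau_{\zeta^{-1}}(Y)=\lvert\tau_\zeta(Y)\rvert^2,$$
which is the second theorem of the introduction. Taking $k=r$ and all $a_i=1$ gives $\tau_\zeta(Y)^r$.

\subsection{Example: the Poincar\'e sphere}
Take $N=2$, $r=5$, $k=2$ and $\zeta=e^{2\pi i/5}$. For one orientation of the Poincar\'e sphere, the formula of \cite{Ha} gives $\tau_\zeta=\zeta+\zeta^2-\zeta^4$. The supertrace is then $(7+3\sqrt5)/2$, so the homology has dimension at least $7$.

\subsection{Towards a field theory}\label{limits}
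Three questions remain open. First, we define $\HS(Y)$ only up to isomorphism, and we do not construct the cobordism maps of an HQFT. Second, we compute the supertrace only for integral homology spheres. Third, a datum of order $r$ never has exactly one fixed point. Isolating one factor $\tau_q$ should require Higgs fields with an irregular pole, which our construction does not allow.

\section{Proof of Theorem \ref{invariance}}\label{Sproof1}

\noindent Let $U$ be an unknotted component of a colored link $\LL\cup U$, whose framing equals its color $c$. Let $\LL'$ be the link obtained by blowing down $U$. We first show that
\begin{equation}\label{FR}
F(\LL\cup U)\cong F(\LL')\otimes F(U_c^c),\qquad \dim F(U_c^c)=1,
\end{equation}
and we then deduce invariance under the Kirby moves.

Write $\ell_\beta=\mathrm{lk}(U,\beta)$, so that $\cN_U=\kappa^N\eta^{c+\sum\ell_\beta}$. After an isotopy, $U$ encircles the $m$ leftmost strands of a slice of the cabled diagram of $\LL$. Let $M=M_m$ be the region on their right. Let $D$ be the diagram with the cable of $U$ erased, keeping the line bundles $\cN_\beta$ and the prescribed signs. On $\cB$, set
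$$\cE=\RG(X,M\otimes\cN_U),\qquad \Theta=\det\cE\otimes\Xi^{-1}.$$
In this section and the next, $F(D;\cV)$ stands for the sum of the composition factors with the prescribed signs. Both lemmas below allow extra components, labeled by fixed points of $\Gamma$ and having linking number zero with $U$.

\subsection{An unknot gives a determinant}

\begin{lem}\label{det}
The space $F(U_c^c)$ is one-dimensional, and $F(\LL\cup U)\cong F(D;\Theta^c)\otimes F(U_c^c)$.
\end{lem}

\begin{proof}
The cable of $U$ is taken with framing zero. It is the closure, on the right, of the last $d$ strands of the braid $J=T_{m+d}T_m^{-1}T_d^{-1}$, where $T_d$ acts on these $d$ strands. Let $\Pi_d'$ be the kernel $\Pi_d$ on these strands, with $M$ as its left region. By Lemma \ref{Pi},
\begin{equation}\label{encircle}
J\,\Pi_{m+d}\cong\Pi_m\,\Pi_d'\otimes\cO\Big(\sum_{i\leq m<j}\varepsilon_i\Delta_{ij}\Big).
\end{equation}
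The last factor cancels against the normalization \eqref{normal}. By Lemma \ref{twist}, we may therefore replace $J$ by $\Pi_d'$, compatibly with all the operators $s_i$.

By second Reidemeister moves, the closure of $\Pi'_d$ is a union of $d$ disjoint circles in the region $M$, each with the insertion $L$. By Lemma \ref{circle}, after normalization it is the insertion $M_{p_1}\otimes\dots\otimes M_{p_d}$, where the $p_i$ are the labels. The operators of $U$ act on this vector bundle. They permute the factors over $S^\circ$, hence everywhere. Pushing forward along the $p_i$, we obtain the insertion $\cE^{\otimes d}$ with the permutation action. This action commutes with the operators of the other cables. The prescribed sign selects $\Lambda^d\cE$ if $c=1$, and $\mathrm{Sym}^d\cE$ if $c=-1$.

Since $\deg M=\deg E-d\sum\ell_\beta$, the complex $\cE$ has rank $cd$. At a spectral chain, $\cE$ is the cohomology of a torsion-free sheaf of rank one on $C$, with Euler characteristic $cd$. If $c=1$, this sheaf has no $H^1$: otherwise it would embed in $\omega_C$, whereas $d>g_C-1$. If $c=-1$, it has no $H^0$: otherwise it would contain $\cO_C$, whereas $-d<1-g_C$.

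Represent $\cE$ by a two-term complex of equivariant vector bundles $\cE_0\to\cE_1$. For $c=1$, the maximal minors of the differential define a map of complexes $\det\cE\to\Lambda^d\cE$. It is a quasi-isomorphism wherever the differential is onto. For $c=-1$, there is a dual map $\mathrm{Sym}^d\cE\to(\det\cE)^{-1}[-d]$, which is a quasi-isomorphism wherever the differential is injective on fibers. By Lemma \ref{support}, these maps induce isomorphisms on $F$. The case where $\LL$ is empty shows that $F(U_c^c)$ is $\Xi^c$, up to parity. The lemma follows.
\end{proof}

\subsection{The determinant gives a twist}

\begin{lem}\label{blowdown}
We have $F(D;\Theta^c)\cong F(\LL')$.
\end{lem}

\begin{proof}
By multiplicativity of the determinant along the chain from $E$ to $M$,
$$\Theta=\bigotimes_{j\leq m}(L_j\,\cN_{U,x_j})^{-\varepsilon_j}.$$
By Lemma \ref{twist}, the insertion $(\lambda_1\cdots\lambda_m)^{-c}$ can be replaced by $T_m^{-c}\otimes\cO(c\sum_{i<j}\varepsilon_i\varepsilon_j\Delta_{ij})$. This yields the cabled link of $\LL'$, whose linking matrix is $\ell_{\beta\beta'}-c\,\ell_\beta\ell_{\beta'}$. We must check the line bundles and the signs.

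For two different labels, the factors $\cO(\Delta)$ account exactly for the change of linking number in \eqref{normal}. Now consider one strand of the cable $\beta$. Suppose it passes through $U$ upward $u$ times and downward $v$ times. Put $\ell=u-v=\ell_\beta$ and $n=\ell^2-u-v$, an even integer. Its label receives four factors:
\begin{itemize}
\item $\kappa^{-cn}$ from the terms $\cO(\Delta)$ with equal labels;
\item $\theta^{-cn}$ from the change in self-writhe;
\item $K^{-cNv}$ from the definition of $\lambda$ on downward strands;
\item $\cN_U^{-c\ell}$.
\end{itemize}
Up to an even shift, their product is $\kappa^{-cN\ell^2}\eta^{-\ell-c\ell\sum\ell_{\beta'}}$. This turns $\cN_\beta$ into the line bundle prescribed for $\LL'$. For an extra component we have $\ell=0$, and the product is trivial.

Finally, a crossing slides past $\Theta$ without affecting it. The determinant is alternating, so on $L_j\otimes L_{j+1}$ this is the negative of the tautological isomorphism. Hence the operators of the cable $\beta$ are multiplied by $(-1)^{u+v}=(-1)^{\ell^2}$. This matches the change of $c_\beta(-1)^{f_\beta}$.
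\end{proof}

This proves \eqref{FR}, for either orientation of $U$ and all orientations of the strands through it.

\subsection{Kirby moves}\label{Skirby}
We follow the argument of Fenn and Rourke \cite{FRo}. Let $A$ be a component of color $c$. By blowing up at crossings and along meridians, we can turn $A$ into an unknot with framing $c$. We color each new circle by its framing, so that \eqref{FR} applies to it.

Suppose that a second link is obtained by sliding a component over $A$. Perform the same blow-ups on it, letting the new circles also encircle the parallel copy of $A$. Blowing down $A$ in the two links gives isotopic links. By \eqref{FR}, $F$ is therefore invariant under handle slides, whatever the colors. The same argument shows that $F$ does not depend on the orientation of $A$.

Three handle slides exchange $A$ with a split unknot $A'$ of framing $1$. First slide $A'$ over $A$, making it a parallel copy. Then subtract $A'$ from $A$, making $A$ a meridian of $A'$ with framing $1$. Finally slide $A'$ off $A$. Writing $\LL^\pm$ for the link in which $A$ has color $\pm$, we get
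\begin{equation}\label{color}
F(\LL^+)\otimes F(U_1^-)\cong F(\LL^-)\otimes F(U_1^+).
\end{equation}
For $\LL=U_{-1}$, the right-hand side is one-dimensional. Hence so are $F(U_{-1}^+)$ and $F(U_1^-)$.

Thus $\HS(Y)$ is defined, and it is invariant under handle slides and under adding split unknots with framing $\pm1$. By Kirby's theorem \cite{Ki}, it depends only on $Y$. The last assertions of Theorem \ref{invariance} follow from \eqref{kunneth}. \qed

\section{Proof of Theorem \ref{euler}}\label{Sproof2}

\noindent Fix a spectral datum of order $r$. We replace the surgery curves one at a time by linear combinations of ordinary links, labeled by the fixed points of $\gamma$. We then recognize the result by its skein relation.

\subsection{Quantum invariants}\label{Squantum}
Let $P_q$ be the $\mathfrak{sl}_N$ link polynomial, defined by
$$q^{N/2}P_q(J_+)-q^{-N/2}P_q(J_-)=(q^{1/2}-q^{-1/2})P_q(J_0),\qquad P_q(\emptyset)=1 .$$
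Let $c=\pm1$. A linear combination $\Omega$ of links in the solid torus is a \emph{$c$-twisting element} if it has the following property. Let $U$ be an unknot, and let $J$ be a link whose components all have linking number zero with $U$. Then $P_q(J\cup\Omega(U))=P_q(J')$, where $J'$ is obtained from $J$ by $c$-surgery on $U$.

Every integral homology sphere $Y$ is surgery on a link $U_1\cup\dots\cup U_n$ of unknots, with linking numbers zero and framings $c_i=\pm1$. Indeed, a presentation with diagonal linking matrix exists \cite{Ha}, and its components can be unknotted by blow-ups along circles with linking number zero.

We recall the following from \cite{MW,Le,HL}. Let $q$ have order $r>N$ prime to $N$. The $PSU(N)$ Kirby color with framing $c$, divided by its value on the unknot, is a $c$-twisting element $\Omega_c$, and
\begin{equation}\label{tau}
\tau_q(Y)=P_q\big(\Omega_{c_1}(U_1)\cup\dots\cup\Omega_{c_n}(U_n)\big).
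\end{equation}
Here we use that the $SU(N)$ and $PSU(N)$ invariants agree on integral homology spheres. Formula \eqref{tau} then holds for \emph{any} twisting elements, since the defining property allows us to exchange them one component at a time.

\begin{lem}\label{skein}
For a link $J$ labeled by one fixed point $x$, the supertrace of $\gamma$ on $F(J)$ is $P_{q_x}(J)$ times a nonzero factor. This factor is multiplicative in the number of components and in the total linking number. For a link labeled by several fixed points, the supertrace is the product of those of the corresponding sublinks.
\end{lem}

\begin{proof}
Put $q=q_x$. Consider the sequence $0\to\cO(-Z_0)\to\cO\to\cO_{Z_0}\to0$ on $Z$. The last term is the identity kernel over the diagonal of $X^2$. Restricting to $(x,x)$ gives the relation $R_--qR_+=(1-q)\,\mathrm{id}$ for supertraces. A positive curl contributes $(-1)^{N-1}q^{(N-1)/2}$. After removing the writhe and a sign $(-1)^{N-1}$ for each component, this is the skein relation of $P_q$. The factor comes from comparing with \eqref{normal}. Crossings between different fixed labels are independent of their sign, so the last claim follows from \eqref{kunneth}.
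\end{proof}

\subsection{Localization}
Let $\Sigma$ be the set of fractional ideals of $C$ that agree with $\cO_C$ away from the points over $X^\gamma$, and have relative length zero at each of these points. The singularities are unibranch, so $\Sigma$ is a projective variety. It is the product of local factors $\Sigma_x$.

The fixed locus $\Sigma^\gamma$ is finite. Indeed, the completed normalization at $x$ is $\C[[z]]$, where $\gamma$ multiplies $z$ by a primitive $r$-th root of unity. The invariant function $ty$ has valuation $r$, so $\cO_C$ contains the ring of invariants. Each eigenspace of a $\gamma$-stable fractional ideal has rank one over this ring. Thus the ideal is determined by its set of valuations, and there are finitely many possibilities.

\begin{lem}\label{local}
In the setting of Section \ref{Sproof1}, suppose that every component has linking number zero with $U$. There are numbers $n_I$ such that, for every equivariant perfect complex $\cV$ on $\cB$ inserted in the region $M$,
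$$\str\big(\gamma\mid F(D;\cV)\big)=\sum_{I\in\Sigma^\gamma}n_I\,\str(\gamma\mid\cV_I).$$
\end{lem}

\begin{proof}
Let $G$ be the sum of the labels of all the strands in the slice, a divisor on $X$. Let $Q$ be the relative Quot scheme, projective over $B$, that records $G$ and the subsheaf $M(-G)$ of the rightmost bundle. Let $\rho\colon W_a^0\to Q$ be the natural map. It is unchanged when a crossing of a cable slides through the slice, and when two labels of a cable are exchanged. Hence the operators $s_i$ act $\cO_Q$-linearly on $\rho_*\mathcal C$, where $\mathcal C$ is the complex of Section \ref{Ssupport}.

The even and odd cohomology sheaves of $\rho_*\mathcal C$ are coherent with proper support. So the $s_i$ generate a finite-dimensional algebra of endomorphisms of these sheaves. A primitive idempotent for the prescribed signs cuts out equivariant summands $\mathcal S^0$ and $\mathcal S^1$. By the hypercohomology spectral sequence, the required supertrace is that of $\gamma$ on $\RG(Q,(\mathcal S^0-\mathcal S^1)\otimes\cV)$.

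At a spectral chain, each component modifies $\cO_C$ at a single point of $C$, as often upward as downward. So $M$ has relative length zero at every point of $C$, that is, $M\in\Sigma$. By Lemma \ref{support}, the reduced support of the $\mathcal S^i$ maps to $\Sigma$. Filter these sheaves and push them forward to $\Sigma$. The claim now follows from the Lefschetz formula for coherent sheaves on a singular projective variety with isolated fixed points \cite{BFQ}.
\end{proof}

\subsection{Replacing a surgery curve}
We keep the hypothesis of Lemma \ref{local}. For a fixed point $x$ and $k\geq1$, let $A_{k,x}$ be the closure of the last strand of $(T_{m+1}T_m^{-1})^k$, labeled by $x$. It is a fixed pattern in a tubular neighborhood of $U$.

Apply \eqref{encircle} with one strand in place of $d$, together with Lemma \ref{twist}. This replaces $A_{k,x}$ by a circle in the region $M$ with the insertion $L^k$. The factors $\cO(\Delta)$ cancel because the linking numbers vanish. By Lemma \ref{circle}, adding $A_{k,x}$ therefore has the same effect on supertraces as inserting $\sum_j(-K_x^{-1})^j\,\RG(\mathbb P(M_x),\Omega^j(k))$.

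Let $m_1,\dots,m_N$ be the eigenvalues of $\gamma$ on $M_x$, and put $q=q_x$. By the Euler sequence, the supertrace on this class is the coefficient of $u^k$ in
$$\frac1{1-q^{-1}}\prod_{i=1}^N\frac{1-q^{-1}m_iu}{1-m_iu}.$$
The logarithm of the product is $\sum_k(1-q^{-k})(m_1^k+\dots+m_N^k)u^k/k$. Since $r>N$, the coefficients for $k\leq N$ generate all symmetric polynomials in the $m_i$. Hence linear combinations of stacked copies of the $A_{k,x}$ realize every such polynomial.

Now let $I=(I_x)\in\Sigma^\gamma$. The eigenvalue of $\gamma$ on $\Theta_I$ is a product $\prod_x\vartheta_x(I_x)$, where $\vartheta_x(I_x)$ is its eigenvalue on the relative determinant of $I_x$ and $\cO_C$. The twist by $\cN_U$ does not contribute, since the relative lengths are zero.

Let $M$ be the bundle obtained from $E$ by the modification $I_x$ alone. By the holomorphic Lefschetz formula, the virtual representation $\RG(X,M)-\RG(X,E)$ is determined by the eigenvalues of $\gamma$ on the fiber $M_x$. Hence so is $\vartheta_x(I_x)$. By interpolation on the finite set $\Sigma_x^\gamma$, there is a linear combination $\Omega_{c,x}$ of stacked copies of the $A_{k,x}$ whose symmetric polynomial takes the value $\vartheta_x(I_x)^c$ at every $I_x$. It does not depend on $D$.

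Lemma \ref{local} now shows that
\begin{equation}\label{replace}
\str\big(\gamma\mid F(D;\Theta^c)\big)=\str\Big(\gamma\ \Big|\ F\big(D\cup\textstyle\bigcup_x\Omega_{c,x}(U)\big)\Big),
\end{equation}
where the right-hand side is extended linearly.

Suppose in particular that $D$ consists only of components labeled by one fixed point $x$. Then spectral chains are modified only at $x$, so \eqref{replace} holds with the single term $\Omega_{c,x}$. By Lemma \ref{blowdown}, its left-hand side is the supertrace for the link obtained by $c$-surgery on $U$. This surgery preserves the number of components and the linking numbers. After absorbing the factors of Lemma \ref{skein} into its coefficients, $\Omega_{c,x}$ is therefore a $c$-twisting element for $P_{q_x}$.

\subsection{Conclusion}
Present $Y$ by a link $\LL=U_1\cup\dots\cup U_n$ as in Section \ref{Squantum}, and color each component by its framing $c_i$. By \eqref{color}, applied both to $\LL$ and to $U_{-1}$,
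$$\HS(Y)\cong F(\LL)\otimes\bigotimes_iF(U_{c_i}^{c_i})^{-1}.$$
Apply Lemma \ref{det} and \eqref{replace} to $U_1$, then to $U_2$, and so on. At each step, the components introduced earlier lie in neighborhoods of the previous $U_i$. They therefore have linking number zero with the next one, as required. In the end only components with fixed labels remain, and Lemma \ref{skein} gives
$$\str\big(\gamma\mid\HS(Y)\big)=\prod_{x\in X^\gamma}P_{q_x}\big(\Omega_{c_1,x}(U_1)\cup\dots\cup\Omega_{c_n,x}(U_n)\big).$$
Since the $\Omega_{c,x}$ are twisting elements, each factor equals $\tau_{q_x}(Y)$ by \eqref{tau}. \qed

\end{document}
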